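\documentclass[11pt]{llncs}
\usepackage{amsmath,amssymb}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\usepackage[hidelinks]{hyperref}
\DontPrintSemicolon
\newcommand{\E}{\mathbf{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\lcs}{\mathsf{lcs}}
\newcommand{\far}{\mathsf{far}}
\newcommand{\tri}{\mathsf{tri}}
\newcommand{\near}{\mathsf{near}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\robust}{\textsf{Robust Sort}}
\begin{document}
\title{Robust Sorting Below Factor Two in Near-Linear Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
In robust sorting, we must order $n$ elements although the comparisons involving an unknown set of $b$ of them have arbitrary outcomes. The error is the Ulam distance between the output and the true order. Jaiswal, Kumar and Yadav achieved expected error $(3+\eps)b$ in time $O(n\log^3 n/\eps^2)$. They asked whether $3b$ is possible with $\tilde O(n)$ queries, and whether any polynomial time algorithm can do better than $3b$.

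We answer both questions by achieving expected error $8b/5$ in expected time $O(n\log^2 n)$. This is below the bound $2b$ given by an exact minimum feedback vertex set. We also show that no algorithm achieves a factor below $4/3$ in expectation. For guarantees that hold with a fixed probability strictly between $2/3$ and $1$, we determine the best factor exactly: it is $2$, and it is attained in expected time $O(n\log^2 n)$.
\end{abstract}

\section{Introduction}
Sorting algorithms usually trust their comparisons. This trust is misplaced when the keys belong to separate agents, a few of which are faulty. Jaiswal, Kumar and Yadav~\cite{JKY} modelled this situation by a tournament $G$ on $n$ elements. The arcs of $G$ follow a hidden order $\pi$, except for those incident with a set $B$ of $b$ bad elements. An algorithm queries arcs and outputs an ordering. Its error is $n$ minus the length of the longest common subsequence of this ordering and $\pi$.

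The known algorithms delete elements to destroy the cycles of $G$, and sort what is left. A $2$-approximate feedback vertex set~\cite{LMM} gives error $3b$ in polynomial time, and a minimum one gives $2b$ in exponential time. The main theorem of~\cite{JKY} gives expected error $(3+\eps)b$ in time $O(n\log^3 n/\eps^2)$. Feedback vertex set in tournaments is at least as hard to approximate as vertex cover~\cite{Spe}, so a better approximation for it is not a promising route. The two open problems of~\cite{JKY} lead to the following question:
\begin{quote}
\emph{How small can the error be, as a multiple of $b$, and how much of this can be achieved in near-linear time?}
\end{quote}
We show that near-linear time suffices to beat both $3b$ and $2b$. Our algorithm never finds a feedback vertex set. It works with partial orderings in which each element is compared wrongly with only a small fraction of every window around it. Such orderings may contain many cycles of $G$. Nevertheless, any two of them almost agree on their common elements, and we can optimize quickly over a rich family of them.

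\section{Preliminaries and Problem Definition}
\noindent{\bf Robust Sorting:} Let $G$ be a tournament on a set $V$ of $n\ge2$ elements. We write $u\to v$ for an arc, and \emph{triangle} always means directed triangle.

\begin{definition}[Imperfect tournament~\cite{JKY}]
$G$ is $b$-imperfect with respect to an order $\pi$ if, for some set $B$ of at most $b$ elements, all arcs within $V\setminus B$ point forward in $\pi$.
\end{definition}

In \robust, we have query access to $G$ and know none of $\pi$, $B$ and $b$. We want an ordering $\sigma$ of $V$ with small Ulam distance $\Delta(\pi,\sigma)=n-\lcs(\pi,\sigma)$, where $\lcs$ is the length of a longest common subsequence. We may assume $|B|=b$. The elements of $A=V\setminus B$ are called \emph{good}. Queries and operations on $O(\log n)$-bit numbers take unit time.

\medskip
\noindent{\bf Layouts:} We keep partial orderings in an array whose cells may be empty.

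\begin{definition}[Faithful layout]
A \emph{layout} is an injective map $x$ from a set $V(x)\subseteq V$ to the \emph{slots} $[n]=\{1,\dots,n\}$. It has $h(x)=n-|V(x)|$ \emph{holes}. The \emph{distance} between $u$ and $v$ is $|x(u)-x(v)|$. The pair $\{u,v\}$ is \emph{wrong} if its arc points from right to left. The layout is \emph{$\eta$-faithful} if, for every $v\in V(x)$ and every $D>0$, the element $v$ is in at most $\eta D$ wrong pairs of distance at most $D$.
\end{definition}

Deleting an element leaves the others in their slots, and so preserves faithfulness. The \emph{true layout} places each good element at its position in $\pi$. It is $0$-faithful and has $b$ holes.

\section{Our Results}
Our main result improves both the error and the asymptotic running time of~\cite[Theorem~1]{JKY}.

\begin{theorem}\label{thm:main}
There is a randomized algorithm for \robust\ with expected running time and query complexity $O(n\log^2 n)$ such that, whenever $G$ is $b$-imperfect with respect to $\pi$, the output $\sigma$ satisfies
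\[
\E[\lcs(\pi,\sigma)]\ge n-\tfrac85\,b .
\]
The algorithm does not need to know $b$.
\end{theorem}

The second result bounds the error with probability close to one.

\begin{theorem}\label{thm:two}
For every fixed $\delta\in(0,1)$, there is a randomized algorithm for \robust\ with expected running time $O(n\log^2 n)$ whose output satisfies $\lcs(\pi,\sigma)\ge n-2b$ with probability at least $1-\delta$. It does not need to know $b$.
\end{theorem}

Our lower bounds hold even for algorithms that know $b$, read all of $G$ and have unlimited time.

\begin{theorem}\label{thm:lower}
Let $b\ge1$ and $\ell=n-3b\ge1$. There is a distribution on $b$-imperfect instances on which the output $\sigma$ of any randomized algorithm satisfies
\[
\E[\Delta(\pi,\sigma)]\ge\Bigl(\frac43-\frac{5b}{\ell}\Bigr)b,
\qquad
\Pr[\Delta(\pi,\sigma)\ge2b]\ge3^{-b}\Bigl(1-\frac{5b^2}{\ell}\Bigr).
\]
\end{theorem}

Taking $b=1$ and $n$ large shows that the constant $2$ in Theorem~\ref{thm:two} cannot be lowered for any $\delta<1/3$. For the expected error, we do not determine the best constant; it lies in $[4/3,8/5]$. The constants hidden in our running times are very large.

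\subsection{Our Techniques}
Both algorithms start from the following proposition.

\begin{proposition}\label{prop:family}
Fix $\eta\in(0,1/200]$. In expected time $O(n\log^2 n)$, one can build a representation of a random family $\cH$ of layouts, closed under deleting elements, with the following properties.
\begin{enumerate}
\item[(i)] With probability at least $1-\eta/n^2$, every member of $\cH$ is $\eta$-faithful.
\item[(ii)] There is a member $x^*$ with $V(x^*)\subseteq A$ and $\E[h(x^*)]\le(1+\eta)b+\eta/n$.
\item[(iii)] Given weights on $V$, one can find a member $x$ maximizing the weight of $V(x)$. The time for this has a bound that is independent of the weights and has expectation $O(n\log n)$.
\end{enumerate}
\end{proposition}

\subsubsection{Generating candidates:} We repeatedly sort by estimated in-degree within windows of halving width. Before each sort, we delete the elements that have many local conflicts. A good element can have many conflicts too, so this rule alone would delete too much. But such an element points to a large nearby set that contains few good elements. We therefore sample a constant number of these sets per window and offer them as optional deletions. Each choice of options produces one layout. An option affects only the slots near it, and the right choice uses only a constant number of options around a typical slot. This allows dynamic programming over the choices.

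\subsubsection{Choosing the output:} Returning the member with the fewest holes gives error about $2b$. To do better, we view $\cH$ as the strategy set of an adversary who picks the good elements. Against a given mixed strategy, we select two sequences and merge them, using the elements of the first as pivots. An element of the second is then misplaced only if its pivot is bad. The resulting error bound is affine in the adversary's choice and has bounded coefficients. A constant number of gradient steps therefore gives a distribution that does well against every choice.

\subsection{Related Work}
The closest work is~\cite{JKY}, which introduced the problem and applied it to the Ulam median algorithm of Chakraborty, Das and Krauthgamer~\cite{CDK}. We know of no later improvement of its guarantee. For feedback vertex set in tournaments, the randomized $2$-approximation of~\cite{LMM} has been followed by deterministic algorithms with factors $2+\eps$ (see~\cite{LW}) and $2$~\cite{MS}. These read the whole tournament, and the bound they give for \robust\ is no better than $3b$. Sorting with random errors is studied in~\cite{FRPU,BM,GLLP}.

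Several of our ingredients come from earlier work. Sorting by local wins in halving windows is the \textsc{Window Sort} algorithm of Geissmann, Leucci, Liu and Penna~\cite{GLLP}. Sampling triangles to detect bad elements is from~\cite{JKY}. Modak and Saurabh~\cite{MS} use the degree order, the identity in our Lemma~\ref{lem:sort}, and deletion of all elements forming a triangle with an arc. They combine these with a dynamic program in their polynomial time algorithm. Our optional deletions also resemble the container method of Kleitman and Winston~\cite{KW}, and faithfulness resembles the window conditions of monotonicity testing~\cite{EKKRV}. Section~\ref{sec:gradient} uses online gradient ascent~\cite{Zin}, with projections approximated by the Frank--Wolfe method as in Garber~\cite{Gar}. We prove the forms of these tools that we need.

\section{Algorithm for Generating Candidates}\label{sec:alg}
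In this section and the next, $O(\cdot)$ may depend on $\eta$. Set
\[
\tau=\eta/10^4,\qquad \kappa=\tau^3/64,\qquad M=\lceil 1/(\tau\kappa^2)\rceil,\qquad J=\lceil1203/(\tau\kappa)\rceil .
\]
Let $N$ be the least power of two with $N\ge n$. Integers outside $[n]$ are treated as empty slots. There is one round for each \emph{scale} $d=N,N/2,\dots,1$. In round $d$ we write $t=\tau d$. The \emph{$d$-blocks} are the $N/d$ intervals of length $d$ that partition $[N]$.

\medskip
\noindent{\bf Local counts.} For a layout $x$, let $G_x^d$ be the tournament on $V(x)$ that agrees with $G$ on pairs of distance at most $d$ and orients all other pairs from left to right. The elements of a triangle of $G_x^d$ are within distance $2d$ of each other. For $v\in V(x)$, define:
\begin{itemize}
\item $\far(v)$, the number of wrong pairs containing $v$ with distance in $(d,26d]$;
\item $\tri(v)$, the number of triangles of $G_x^d$ containing $v$;
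\item $\near(v)$, the number of $w$ within distance $d$ of $v$ with $w\to v$.
\end{itemize}
Each of these counts the offsets from $x(v)$, or pairs of offsets, that satisfy a condition testable with $O(1)$ queries. The offsets have size at most $26d$. For each scale and each of the three counts, we draw an independent sample of $\Theta(\log n)$ uniform offsets (or pairs). We estimate the count by rescaling the fraction of hits. The same samples are used for all elements and all layouts. We cap the estimate of $\near(v)$ at the number of other elements within distance $d$ of $v$. The estimates are \emph{accurate} if their errors are at most $t/2$, $t^2/2$ and $t/2$ respectively.

An element $v$ is \emph{flagged} if the estimate of $\far(v)$ exceeds $3t/2$ or that of $\tri(v)$ exceeds $3t^2/2$. Deletions cannot increase these counts or their estimates. The \emph{key} of $v$ is the estimate of $\near(v)$ plus the number of $w$ with $x(w)<x(v)-d$. It estimates the in-degree of $v$ in $G_x^d$.

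\medskip
\noindent{\bf Proposals.} For every scale $d$ and every $d$-block, we draw $M$ independent \emph{proposals} $(s,s')$. Here $s$ is uniform in the block. With probability $1/2$ we take $s'=s$, and otherwise $s'$ is uniform among the $4d$ other slots within distance $2d$ of $s$. A proposal is identified by its scale, block and index. Its \emph{range} is its block extended by $200d$ slots on each side.

Let $x$ be the layout at the start of round $d$, and suppose $s$ holds $v$. If $s'=s$, the \emph{target} of the proposal is the set of partners of $v$ in the pairs counted by $\far(v)$. If $s'$ holds $u\ne v$, the target is the set of elements forming a triangle of $G_x^d$ with $u$ and $v$. In all other cases it is empty. The proposal is \emph{live} if $s$ holds an element flagged in $x$.

A \emph{plan} is a set $P$ of proposals. Once the samples and proposals are drawn, Algorithm~\ref{alg:refine} is deterministic. We call its execution the \emph{run} of $P$.

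\begin{algorithm}[ht]
\caption{\texttt{REFINE}$(P)$}\label{alg:refine}
Place $V$ in the slots $[n]$ in a fixed order\;
\For{$d=N,N/2,\dots,1$}{
 \emph{Prune:} delete the targets of the live proposals of scale $d$ in $P$\;
 \emph{Filter:} simultaneously delete all elements that are now flagged\;
 \emph{Sort:} compute the keys of the remaining elements, and stably sort these elements by key within the slots that they occupy\;
}
\Return the layout\;
\end{algorithm}

For $r\in[N]$, let $P_r$ be the set of proposals in $P$ whose range contains $r$. A plan is \emph{valid} if all its proposals are live in its own run. It is \emph{admissible} if every $P_r$ is valid and has size at most $J$. The family $\cH$ consists of the outputs of admissible plans, together with all layouts obtained from them by deletions.

\section{Analysis}\label{sec:analysis}
We now prove Proposition~\ref{prop:family}. We start by showing that proposals act locally.

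\begin{lemma}\label{lem:local}
In round $d$, only pairs within distance $2d$ change order, and each element moves at most $2d$ slots. Moreover, the runs of $P$ and $P_r$ agree within distance $250d$ of $r$ at the start of round $d$, and within distance $140d$ of $r$ at its end.
\end{lemma}
\begin{proof}
If $v$ is more than $2d$ slots to the right of $u$, the cap on the estimates makes the key of $v$ larger. So if the rank of an element increases by $i$, there are at least $i$ occupied slots among the $2d$ slots to its right. The same holds on the left, which proves the first statement.

Comparing two nearby keys needs only the slots within distance $d$ of the two elements. Thus the content of a slot after the sort depends only on slots within distance $5d$. The filter adds $26d$ to this radius. A target lies within $26d$ of the slot $s$ of its proposal. Both the target and liveness depend only on slots within $26d$ of $s$. Hence the content of a slot after the round is determined by the earlier contents within distance $83d$ and the chosen proposals with $s$ within distance $57d$. The second statement follows by induction, since $140+83\le250$, $140+57\le200$ and $140\ge250/2$. \qed
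\end{proof}

In particular, the runs of $P$ and $P_r$ give slot $r$ the same final content. They also agree on the liveness of each proposal whose range contains $r$. So if $P$ is valid, then so is every $P_r$.

Let $\cF$ be the \emph{failure event} that some filter or sort step, in the run of some plan, uses an inaccurate estimate.

\begin{lemma}\label{lem:fail}
With a large enough constant in the sample size, $\Pr[\cF]\le\eta/(10n^2)$.
\end{lemma}
\begin{proof}
Fix $d$ and $r$. Condition on all proposals and on the samples of earlier rounds. At most $401M(\log_2N+1)$ ranges contain $r$. The layout after the prune step, within distance $26d$ of $r$, is determined by specifying which of these proposals have their targets deleted. This gives a list of $n^{O(M)}$ possibilities that does not depend on the samples of round $d$. After conditioning also on the samples for $\far$ and $\tri$, the same holds for the layout after the filter. By Hoeffding's inequality, an estimate from $m$ samples is inaccurate with probability at most $2e^{-c\tau^4m}$, for an absolute $c>0$. A union bound over the lists, $d$ and $r$ finishes the proof. \qed
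\end{proof}

\subsection{All candidates are faithful}
\begin{lemma}\label{lem:sort}
Assume $\cF$ does not occur. Let $y$ be the layout after the filter in round $d$ of any run, and let $v\in V(y)$.
\begin{enumerate}
\item[(a)] In $y$, we have $\far(v)\le2t$ and $\tri(v)\le2t^2$.
\item[(b)] After the sort, fewer than $4t$ arcs of $G_y^d$ go leftwards out of $v$, and fewer than $4t$ go leftwards into $v$.
\item[(c)] If $d<N$, the sort changes the rank of $v$ by at most $42t$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (a) holds because $v$ was not flagged.

For (b), use the arcs and the in-degrees $\rho$ of $G_y^d$. Let $W$ be the set of $w$ with $v\to w$ that are sorted before $v$. Keys are within $t/2$ of in-degrees, so for $w\in W$,
\[
t\ \ge\ \rho(w)-\rho(v)\ =\ 1+|\{z:v\to z\to w\}|-|\{z:w\to z\to v\}| .
\]
Sum over $w\in W$. Every arc within $W$ contributes to the first set on the right, and the second sets have total size at most $\tri(v)$. Hence $t|W|\ge|W|^2/2-2t^2$, which gives $|W|\le(1+\sqrt5)t<4t$. The other bound is symmetric.

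For (c), let $y'$ be the layout after the filter in round $2d$. A wrong pair of $y$ with distance at most $d$ had distance at most $9d$ in $y'$. If $G_{y'}^{2d}$ agrees with $G$ on this pair, it is counted in (b) for round $2d$. Otherwise it is counted by $\far$ in that round. So $v$ is in at most $16t+4t$ such pairs. Its key therefore differs from the number of elements to its left by at most $21t$. This holds for every element, so only elements whose ranks differ by at most $42t$ change order. \qed
\end{proof}

\begin{lemma}\label{lem:faithful}
If $\cF$ does not occur, the output of every plan is $\tau$-faithful.
\end{lemma}
\begin{proof}
Consider a wrong pair of the output with distance at most $9$. In round $1$ we have $4t<1$, so the output has no leftward arc of $G_y^1$. Thus $G_y^1$ and $G$ disagree on the pair. The pair is therefore wrong in $y$, with distance in $(1,13]$. This contradicts $\far\le2\tau<1$.

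An element moves less than $4d$ slots from round $d$ onwards. So a wrong pair of the output with distance in $(9d,18d]$ is counted by $\far$ after the filter in round $d$. The number of wrong pairs at an element with distance at most $D$ is thus at most $\sum_{d<D/9}2\tau d\le\tau D$. \qed
\end{proof}

This proves part (i) of Proposition~\ref{prop:family}.

\subsection{Some candidate keeps almost all good elements}
For the analysis, we construct a plan $P$ using knowledge of $A$. We maintain a set of \emph{tracked} elements, initially $A$, with this invariant: at the start of round $d$, all tracked elements are present, and every wrong pair of them has distance at most $d$. Thus $G_x^d$ agrees with $G$, and is transitive, on the tracked elements.

In round $d$, examine the proposals one at a time in a fixed order. Consider the part of the current proposal's target that is not yet deleted. \emph{Accept} the proposal if it is live, this part has at least $\kappa d$ elements, and at most a $\tau$ fraction of them are tracked. In that case, add it to $P$ and delete its target. Then perform the filter and the sort. Deleted elements stop being tracked. To restore the invariant after the sort, we also stop tracking the left element of every wrong tracked pair with distance more than $d/2$. These last elements are not deleted.

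Let $\lambda_1,\lambda_2,\lambda_3$ be the total numbers of elements that stop being tracked in prune, filter and sort steps, and let $\lambda$ be their sum. At most $b+\lambda$ elements are ever deleted. Writing $d(q)$ for the scale of a proposal $q$, we get
\begin{equation}\label{eq:budget}
\lambda_1\le\tau(b+\lambda),\qquad \sum_{q\in P}d(q)\le(b+\lambda)/\kappa .
\end{equation}

\begin{lemma}\label{lem:filter}
$\E[\lambda_2\cdot\one_{\neg\cF}]\le\tau\,\E[b+\lambda]$.
\end{lemma}
\begin{proof}
Fix a round. Call $v$ \emph{exposed} if, in the current layout, it is tracked, is flagged, and has $\far(v)>t$ or $\tri(v)>t^2$. The exposed set only shrinks during the prune step. Unless $\cF$ occurs, each tracked element deleted by the filter is exposed at the end of that step.

We claim that if $s$ holds an exposed element $v$, then the proposal $(s,s')$ is accepted with probability at least $\kappa$ over $s'$. It is live, since $v$ was also flagged at the start of the round. If $\far(v)>t$, then $s'=s$ is accepted: by the invariant, its target has no tracked element.

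Otherwise, consider the graph whose edges are the pairs forming a triangle with $v$. It has at most $4d$ vertices and $e>\tau^2d^2$ edges, and its tracked vertices are independent. Call a vertex \emph{clean} if at most a $\tau$ fraction of its neighbours are tracked. Let $S$ be the total degree of the clean vertices. Tracked vertices are clean, so the vertices that are not clean have total degree at most $S/\tau$. Hence $2e\le2S/\tau$ and $S>\tau^3d^2$. Vertices of degree below $\tau^3d/8$ contribute at most $\tau^3d^2/2$ to $S$. So at least $\tau^3d/8$ clean vertices have degree at least $\tau^3d/8$. The proposal is accepted if $s'$ holds one of them, which has probability at least $\tau^3/64=\kappa$. This proves the claim.

Let $X$ be the number of elements exposed at the end of the prune step. Each proposal is independent of the state in which it is examined. By the claim and monotonicity, the expected number of accepted proposals is at least $M\kappa\,\E[X]/d$. The expected number of elements they delete is therefore at least $M\kappa^2\,\E[X]\ge\E[X]/\tau$. Summing over the rounds proves the lemma. \qed
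\end{proof}

\begin{lemma}\label{lem:gaps}
If $\cF$ does not occur, then $\lambda_3\le928\,\tau(b+\lambda)$.
\end{lemma}
\begin{proof}
Suppose that after the sort in round $d$, a tracked $v$ lies more than $d/2$ slots to the left of a tracked $u$, and $u\to v$. Lemma~\ref{lem:sort}(b) forces $4t>1$, and so $d\ge8$. By transitivity, each tracked $w$ between them has $u\to w$ or $w\to v$. There are thus fewer than $8t$ such $w$. Some $(d/4)$-block lies strictly between $v$ and $u$. Call it a \emph{gap}, and charge $v$ to it.

Any two gaps are nested or disjoint. Let $I$ be a maximal gap, created in round $d$, so that $t=4\tau|I|$. At that time it holds fewer than $8t$ tracked elements. By Lemma~\ref{lem:sort}(c), at most $42\tau d'$ elements enter through each end of $I$ in a later round $d'$. So at most $92t$ tracked elements lie in $I$ at any time from then on, counted together.

An element charged in round $d'\le d$ to a gap contained in $I$ either lies in $I$ or lies to its left. In the latter case, it is one of the at most $8\tau d'+1\le12\tau d'$ tracked elements nearest to $I$ on that side. The total charge to gaps contained in $I$ is therefore at most $92t+24t=464\tau|I|$.

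At the end, $I$ holds at most $92t\le|I|/2$ tracked elements. Exactly $b+\lambda$ slots of $[n]$ hold no tracked element at the end. So the maximal gaps have total length at most $2(b+\lambda)$. \qed
\end{proof}

Together these bounds give $\E[\lambda]\le930\,\tau(b+\E[\lambda])+n\Pr[\cF]$, and hence
\begin{equation}\label{eq:lambda}
\E[\lambda]\le1860\,\tau b+\eta/(5n).
\end{equation}

It remains to make $P$ admissible. Call a slot \emph{crowded} if it lies in more than $J$ of the ranges of $P$ after each range is tripled about its centre. By~\eqref{eq:budget}, at most $1203(b+\lambda)/(\kappa J)\le\tau(b+\lambda)$ slots are crowded.

Simultaneously drop each $q\in P$ whose range contains a slot lying in more than $J$ ranges of $P$ of scale at least $d(q)$. Every slot in the range of a dropped proposal is crowded. So by Lemma~\ref{lem:local}, the output changes only in crowded slots. Each slot now lies in at most $J$ ranges, since otherwise the one of smallest scale would have been dropped. Finally, remove the proposals that are not live in the new run. This leaves that run unchanged and gives an admissible plan.

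Let $x^*$ be the output of this plan with the bad elements deleted. Then $h(x^*)\le(1+\tau)(b+\lambda)$, and~\eqref{eq:lambda} gives part (ii) of Proposition~\ref{prop:family}.

\subsection{Running time}
Let $\cS_r$ be the set of valid plans of size at most $J$ all of whose ranges contain $r$.

\begin{lemma}\label{lem:states}
$\E\bigl[\sum_{r\in[N]}|\cS_r|\bigr]=O(n)$.
\end{lemma}
\begin{proof}
Let $d(Q)$ be the smallest scale in a plan $Q$, with $d(\emptyset)=N$. Let $W_j$ be the sum of $d(Q)$ over all $Q\in\bigcup_r\cS_r$ of size $j$. Then $W_0=N$ and $\sum_r|\cS_r|\le401\sum_{j\le J}W_j$. It suffices to show that $\E[W_{j+1}]\le O(M)\,\E[W_j]$.

A plan counted in $W_{j+1}$ has the form $Q\cup\{q\}$, where $Q$ is counted in $W_j$, $d(q)\le d(Q)$, and $q$ is live in the run of $Q$. Since the ranges intersect, the block of $q$ lies in an interval $I$ of length $O(d(Q))$ determined by $Q$. Fix $Q$, and condition on the random choices at its scales and at all larger scales. These determine whether $Q$ is valid.

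There are $O(M)$ choices of $q$ with $d(q)=d(Q)$. For $d<d(Q)$, let $f_d$ be the number of flagged elements in $I$ at the start of round $d$ in the run of $Q$. The expected sum of $d(q)$ over the live choices of scale $d$ is at most $M\,\E[f_d]$. As $Q$ has no proposal of scale $d$, all these $f_d$ elements are deleted by the filter. Elements move only $O(d(Q))$ slots in these rounds, so $\sum_{d<d(Q)}f_d=O(d(Q))$. The extensions of $Q$ thus contribute $O(M)\,d(Q)$ in expectation. \qed
\end{proof}

We enumerate the sets $\cS_r$ from large scales to small. Consider a $d$-block $I$. The plans in $\cS_r$ that use only scales above $d$ are the same for all $r\in I$. For each of them, we store the contents of the slots within distance $250d$ of $I$ at the start of round $d$. We extend the plan in all $O(1)$ ways by live proposals of scale $d$ whose ranges contain $I$, keeping its size at most $J$. For each extension, we simulate the round in time $O(d\log n)$; the keys are needed only up to a common additive constant. By the proof of Lemma~\ref{lem:local}, this gives the data needed by both halves of $I$.

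Each scale costs $O(\log n)\sum_r|\cS_r|$, so the expected total time is $O(n\log^2n)$. At the end we know the final content of slot $r$ under every $Q\in\cS_r$.

Ranges are intervals. Admissible plans therefore correspond exactly to sequences $(Q_r)_{r\in[N]}$, with $Q_r\in\cS_r$, in which $Q_r$ and $Q_{r+1}$ agree on the proposals whose range contains both $r$ and $r+1$. Given weights, let the reward of $Q_r$ be the positive part of the weight of the element it leaves in slot $r$, or zero if there is none. Dynamic programming from left to right finds a sequence of maximum reward. Grouping the states by their shared proposals, this takes time $O(\log n)\sum_r|\cS_r|$. Deleting the elements of negative weight then gives an optimal member of $\cH$. This proves part (iii) and completes the proof of Proposition~\ref{prop:family}.

\section{From Candidates to an Ordering}
In this section we prove Theorem~\ref{thm:main}.

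\subsection{Faithful layouts almost agree}
A pair is \emph{inverted} between two layouts if both contain it and they order it differently.

\begin{lemma}\label{lem:agree}
Let $x$ and $y$ be $\eta$-faithful, with $\eta\le1/200$. At most $100\eta\,(h(x)+h(y))$ elements belong to an inverted pair.
\end{lemma}
\begin{proof}
Let $U=V(x)\cap V(y)$, and let $F$ be the set of elements in inverted pairs. The \emph{span} of an inverted pair is the larger of its two distances. The pair is wrong in one of the layouts, so its span is at least $1/\eta$. Let $\ell(v)$ be the largest span of an inverted pair containing $v$, with $\ell(v)=0$ on $U\setminus F$. For each $v\in F$, fix a partner $u$ and a layout attaining $\ell(v)$. Split $F$ into four classes, according to this layout and the side of $v$ on which $u$ lies in it. By symmetry, consider the class with $x(u)=x(v)+\ell(v)$.

Write $\ell=\ell(v)$ and $I(v)=[x(v),x(v)+\ell)$. We claim that
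\begin{equation}\label{eq:few}
I(v)\text{ holds at most }7\eta\ell\text{ elements }w\in U\text{ with }\ell(w)\le2\ell .
\end{equation}
Apart from $v$ and at most $2\eta\ell$ others, each $w\in U$ placed in $I(v)$ by $x$ satisfies $v\to w\to u$. If $y(w)<y(v)$, then $\{v,w\}$ is inverted and is wrong in $y$. Otherwise $y(w)>y(v)>y(u)$, and the same is true of $\{w,u\}$. When $\ell(w)\le2\ell$, this pair has distance at most $2\ell$ in $y$. There are at most $4\eta\ell$ such pairs. Since $1\le\eta\ell$, the claim follows.

Scan the class from left to right. Select $v$ unless some previously selected $v'$ has $x(v)\in I(v')$ and $\ell(v)\le2\ell(v')$. By~\eqref{eq:few}, the size of the class is at most $7\eta$ times the total length of the selected intervals. Break the selected sequence into maximal runs in which each element lies in the interval of its predecessor. Lengths more than double along a run, so the total length of a run is at most twice its last length. The last intervals of different runs are disjoint. By~\eqref{eq:few}, a fraction at least $1-7\eta$ of their slots hold no element of $U\setminus F$. Adding up the four classes,
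\[
|F|\le\frac{56\eta}{1-7\eta}\,\bigl(n-|U|+|F|\bigr).
\]
Hence $|F|\le100\eta(n-|U|)\le100\eta(h(x)+h(y))$. \qed
\end{proof}

We use the lemma as follows. Given a constant number of layouts $x_1,\dots,x_k$, let $F$ be the set of elements in a pair inverted between two of them. It can be found in linear time using prefix maxima and suffix minima. For the analysis, define $F^+\supseteq F$ in the same way after adding the true layout to the list.

For $u,v\notin F$, write $u\prec v$ if some $x_i$ places $u$ before $v$. This relation is antisymmetric, and on $A\setminus F^+$ it agrees with $\pi$. Call a set $S$ \emph{coherent} if any three of its elements, not necessarily distinct, lie in a common $V(x_i)$. Then $\prec$ is a linear order on $S\setminus F$.

\subsection{Rounding a mixture of layouts}
Set $\gamma=0.599$, $\eps=10^{-4}$ and $L=2.5/\eps$. Let $\chi(x)\in\{0,1\}^V$ be the indicator vector of the elements \emph{missing} from $x$. A \emph{mixture} is a probability distribution on a constant number of layouts. Its \emph{mean} is $p=\E[\chi(x)]$. Note that elements whose values $p_v$ sum to less than $1$ lie in a common layout.

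Draw a number with distribution function
\[
z\longmapsto\frac{z(z-1+\gamma)}{(1-z)^2}\qquad\text{on }\Bigl[1-\gamma,\frac1{1+\gamma}\Bigr],
\]
and let $\theta$ be this number rounded up to a multiple of $\eps$. Integration shows that the mean before rounding is $1-2\gamma+(1+\gamma)\ln(1+\gamma)<0.5526$. So $\E[\theta]\le\mu:=0.553$, and always $\theta<2/3$.

\begin{algorithm}[ht]
\caption{\texttt{ROUND} (a mixture with mean $p$)}\label{alg:round}
Independently draw $\theta$ and two layouts $x,x'$ from the mixture\;
$K\gets\{v\in V(x):p_v<\theta\}$\;
With probability $1/10$, let $Z\gets\{v\in V\setminus K:p_v<1/3\}$; otherwise let $Z\gets\{v\in V(x')\setminus K:p_v<1-\theta\}$\;
\ForEach{$r\in K\setminus F$, in the order $\prec$}{
 Among the $v\in Z\setminus F$ with $v\prec r$ that are not yet output, output the first $L$ in the order $\prec$ (all of them, if there are fewer)\label{l:merge}\;
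 Output $r$\;
}
Output the rest of $Z\setminus F$ in the order $\prec$, and then all other elements\;
\end{algorithm}

In Algorithm~\ref{alg:round}, the sets $K$ and $Z$ are coherent. Also, every $r\in K\setminus F$ and $v\in Z\setminus F$ are comparable, because $p_r+p_v<1$. To implement line~\ref{l:merge}, keep a pointer in each layout to its first remaining element of $Z\setminus F$. The next element to output is the $\prec$-smallest of those pointed elements that precede $r$ in their own layout. The running time is thus $O(n\log n)$.

Let $\beta_r\le L$ be the number of elements output by line~\ref{l:merge} in the turn of $r$, with $\beta_r=0$ for $r\notin K\setminus F$. Define an affine function of $\chi\in\mathbb R^V$ by
\[
c(\chi)=\E\Bigl[\ \sum_{v\notin K\cup Z}(1-\chi_v)+\sum_{r}\beta_r\chi_r+\frac{|Z|}{L}\Bigr].
\]
The random choices have constantly many outcomes, so $c$ can be computed exactly in time $O(n\log n)$.

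\begin{lemma}\label{lem:cert}
Let $V(x^*)\subseteq A$. The output $\sigma$ of Algorithm~\ref{alg:round} satisfies
\[
\E[\Delta(\pi,\sigma)]\le h(x^*)+c(\chi(x^*))+(L+1)|F^+| .
\]
\end{lemma}
\begin{proof}
Let $A'=V(x^*)\setminus F^+$. Start with $A'\cap(K\cup Z)$. Discard everything output in the turn of an $r\notin A'$, and discard each $r$ with $\beta_r=L$. There are at most $|Z|/L$ elements of the second kind. The expected number of elements of $V$ that are not kept is at most the stated bound. It remains to show that the kept elements appear in the order $\pi$.

Any two kept elements are comparable, and $\prec$ agrees with $\pi$ on $A'$. Suppose that $u$ is output before $u'$, both are kept, and $u'\prec u$. This is impossible if $u$ is output after the loop. So $u$ is output in the turn of some $r\in A'$. We have $u=r$ or $u\prec r$, and hence $u'\prec r$. All elements of $K\setminus F$ preceding $r$ were output earlier, so $u'\in Z$. Thus $u'$ was eligible in the turn of $r$ and was not taken. It follows that $\beta_r=L$ and that all elements taken precede $u'$. The first fact rules out $u=r$, and the second rules out $u\in Z$. \qed
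\end{proof}

\begin{lemma}\label{lem:value}
We have $c(p)\le(\gamma+\eps)\|p\|_1$. The gradient $a$ of $c$ satisfies $\|a\|_1\le2.5\|p\|_1$ and $\|a\|_\infty\le L$.
\end{lemma}
\begin{proof}
If $p_v<1-\gamma$, then $\Pr[v\notin K]=p_v$. Otherwise $2.5p_v\ge1$. So $\E|V\setminus K|\le2.5\|p\|_1$. Since $\sum_r\beta_r\le|Z|$, this gives the bounds on $a$, and also $\E|Z|/L\le\eps\|p\|_1$.

Next, $\sum_r\beta_rp_r\le\theta|Z|$. Give $v$ a cost of $0$ if $v\in K$, of $\theta$ if $v\in Z$, and of $1-p_v$ otherwise. It suffices to show that its expected cost is at most $\gamma p_v$. Write $z=p_v$ and $g=1-z$, and assume $0<z<1$, as otherwise the cost is zero. The cost never exceeds $g$, because $v\in Z$ implies $\theta<g$.

Suppose $z\ge1-\gamma$. Then $\Pr[\theta\le z]\le z(\gamma-g)/g^2$, and the expected cost is at most
\[
g\bigl(z+g\Pr[\theta\le z]\bigr)\le gz+z(\gamma-g)=\gamma z .
\]

Now suppose $z<1-\gamma$. Then $v\notin K$ exactly when $v\notin V(x)$. This event has probability $z$ and is independent of the other choices. Condition on it; we need the expected cost to be at most $\gamma$. Under the second choice of $Z$, the expected cost given $\theta$ is $g\min(1,\theta+z)$. Under the first, the cost is $\theta$ if $z<1/3$ and $g$ otherwise. For $z<1/3$, the expected cost is therefore at most
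\[
0.9(1-z)(\mu+z)+0.1\mu\ \le\ 0.9\Bigl(\frac{1+\mu}{2}\Bigr)^2+0.1\mu\ <\ 0.598 .
\]
For $z\ge1/3$, it is at most $(1-z)(0.9(\mu+z)+0.1)$. This expression decreases for $z\ge1/3$, and its value at $1/3$ is below $0.5985$. \qed
\end{proof}

\subsection{Finding the mixtures}\label{sec:gradient}
Lemma~\ref{lem:value} bounds $c$ at the mean of the mixture, whereas Lemma~\ref{lem:cert} needs a bound at the unknown point $\chi(x^*)$. Let $h=\min_{x\in\cH}h(x)$.

\begin{lemma}\label{lem:gradient}
There are absolute constants $T$ and $C$, independent of $\eta$, such that the following holds. With at most $C$ optimizations over $\cH$ and $O(n\log n)$ further time, one can find $T$ mixtures whose affine functions $c_1,\dots,c_T$ satisfy
\[
\frac1T\sum_{j=1}^Tc_j(\chi(x))\le(\gamma+4\eps)\,h(x)\qquad\text{for all }x\in\cH .
\]
Each mixture uses at most $C$ members of $\cH$, each with at most $Ch$ holes.
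\end{lemma}
\begin{proof}
Put $\gamma'=\gamma+2\eps$, $\nu=\eps/(2L)$ and $T=\lceil(1+1/\nu)/\eps\rceil$. Unmarked norms are Euclidean. The first mixture is a single layout with $h$ holes. Let $p_j$ be the mean of the $j$th mixture, let $a_j$ be the gradient of $c_j$, and put $q=p_j+\nu(a_j-\gamma'\one)$. We find the next mixture so that its mean $p=p_{j+1}$ satisfies
\begin{equation}\label{eq:proj}
\langle p-q,\ p-\chi(x)\rangle\le\nu\eps h\qquad\text{for all }x\in\cH .
\end{equation}
Start from $p=p_j$. Find $\chi=\chi(x)$ minimizing $\langle p-q,\chi\rangle$, using Proposition~\ref{prop:family}(iii). If~\eqref{eq:proj} fails, mix in $x$ with a small constant weight $\omega$, and repeat.

We check by induction on $j\le T$ that this takes constantly many steps and uses only layouts with $O(h)$ holes. If $h=0$, then $p_j=a_j=0$ and no step is needed. In general, since $p\in[0,1]^V$,
\[
\nu\gamma'\|\chi\|_1-\|p_j\|_1-\nu\|a_j\|_1\le\langle p-q,\chi\rangle\le\langle p-q,p_1\rangle\le2h+\nu\|a_j\|_1 .
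\]
So $\|\chi\|_1$ and $\|p\|_1$ stay at most $C_jh$, for an absolute constant $C_j\ge1$. With $\omega=\nu\eps/(2C_j)$, each step lowers $f(p)=\frac12\|p-q\|^2$ by at least $\omega\nu\eps h-\omega^2C_jh=\omega\nu\eps h/2$. By convexity, the total decrease is at most
\[
\langle p_j-q,\ p_j-p\rangle\le\nu(\|p_j\|_1+\|a_j\|_1)=O(h).
\]
This bounds the number of steps.

Now fix $x\in\cH$ and let $\chi=\chi(x)$. Inequality~\eqref{eq:proj} can be rewritten as
\begin{multline*}
\nu\langle a_j-\gamma'\one,\ \chi-p_{j+1}\rangle\\
\le\tfrac12\bigl(\|\chi-p_j\|^2-\|\chi-p_{j+1}\|^2-\|p_{j+1}-p_j\|^2\bigr)+\nu\eps h .
\end{multline*}
Add to it $\nu\langle a_j,p_{j+1}-p_j\rangle\le\frac12\nu^2\|a_j\|^2+\frac12\|p_{j+1}-p_j\|^2$. Lemma~\ref{lem:value} gives $c_j(p_j)+\frac12\nu\|a_j\|^2\le\gamma'\|p_j\|_1$. Therefore
\[
c_j(\chi)\le\gamma'\bigl(h(x)+\|p_j\|_1-\|p_{j+1}\|_1\bigr)+\frac{\|\chi-p_j\|^2-\|\chi-p_{j+1}\|^2}{2\nu}+\eps h .
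\]
Sum over $j$, using $\|p_1\|_1=h\le h(x)$ and $\|\chi-p_1\|^2\le2h(x)$. The sum is at most $\bigl(T(\gamma+3\eps)+1+1/\nu\bigr)h(x)$, as required. \qed
\end{proof}

\noindent{\bf Proof of Theorem~\ref{thm:main}.} Build $\cH$, compute the mixtures of Lemma~\ref{lem:gradient}, and apply Algorithm~\ref{alg:round} to a uniformly random one. The expected time is $O(n\log^2n)$.

Let $x^*$ be as in Proposition~\ref{prop:family}, and note that $h(x^*)\ge\max(h,b)$. If all members of $\cH$ are $\eta$-faithful, Lemma~\ref{lem:agree} gives $|F^+|\le C'\eta\,h(x^*)$ for each mixture, with $C'$ absolute. Choose $\eta\le10^{-5}$ so that $(L+1)C'\eta\le\eps$. By Lemmas~\ref{lem:cert} and~\ref{lem:gradient}, the expected error given such an $\cH$ is at most $(1+\gamma+5\eps)h(x^*)=1.5995\,h(x^*)$. The error never exceeds $n$, so
\begin{equation}\label{eq:final}
\E[\Delta(\pi,\sigma)]\le1.5995(1+\eta)b+3\eta/n .
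\end{equation}

One change removes the additive term when $b=0$. Also run deterministic merge sort on $G$, obtaining $\sigma_0$. If every arc queried by our algorithm agrees with $\sigma_0$, output $\sigma_0$ in place of $\sigma$. For $b=0$, the output is now always $\pi$. In general, whenever this rule applies, the execution is identical to the one on the transitive tournament of $\sigma_0$ with the same random choices. By~\eqref{eq:final} for that tournament, the rule changes the output with probability at most $3\eta/n$. It thus adds at most $3\eta$ to the expected error. For $b\ge1$, the total is at most $(1.5995+8\eta)b\le8b/5$. \qed

\section{Error $2b$ with Probability $1-\delta$}
We now prove Theorem~\ref{thm:two}. Let $\xi=\delta/20$, let $\zeta>0$ be sufficiently small in terms of $\delta$, and build $\cH$ with $\eta=\zeta^2$. Apply Markov's inequality to the nonnegative integer $h(x^*)-b$. With probability at least $1-3\zeta$, all members are $\eta$-faithful and $h(x^*)\le(1+\zeta)b$. Assume this from now on. The constants in the error terms below are absolute.

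Choose $x_1,\dots,x_4\in\cH$ in turn. Write $B_j=V\setminus V(x_j)$ and $U_j=B_1\cup\dots\cup B_{j-1}$. The layout $x_j$ is chosen to minimize $|B_j|+|B_j\cap U_j|$. Let $h=|B_1|$, and denote the $j$th minimum by $h+e_j$. Then
\[
0\le e_2\le e_3\le e_4\le h,\qquad |B_j|\le h+e_j,\qquad |B_j\cap U_j|\le e_j .
\]
Put $s_j=|B\cap B_j|$. Comparison with $x^*$ gives $h\le(1+\zeta)b$ and
\begin{equation}\label{eq:ej}
h+e_j\le b+s_1+\dots+s_{j-1}+2\zeta b .
\end{equation}
Define $F$ and $\prec$ from these four layouts. Say that $\sigma$ \emph{respects} a coherent set $S$ if it lists $S\setminus F$ in the order $\prec$. In that case, Lemma~\ref{lem:agree} gives
\begin{equation}\label{eq:respect}
\Delta(\pi,\sigma)\le b+|A\setminus S|+O(\zeta b).
\end{equation}
The output is chosen as follows.
\begin{enumerate}
\item If $e_3>\xi h$, respect both $V(x_1)$ and $V(x_2)$. To do so, start from $V(x_1)\setminus F$. Scan $V(x_2)\setminus F$ in order, inserting each new element directly after its predecessor there, or at the front if it has none.
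\item If $e_3\le\xi h$ and $e_4\le(1-3\xi)h$, respect the set of elements lying in at least three of the four layouts. This set is coherent.
\item Otherwise, draw $i$ uniformly from $\{0,\dots,h\}$, and split $B_1$ into $C_2$ and $C_3$ with $|C_3|=i$. Respect $V(x_1)$, $V(x_2)\setminus C_3$ and $V(x_3)\setminus C_2$. The last two sets meet only inside the first, so two rounds of insertion achieve this.
\end{enumerate}

In Case 2, the respected set misses at most $e_2+e_3+e_4\le(1-\xi)h$ elements. So in every case, $\Delta(\pi,\sigma)\le b+h+C_0\zeta b$ for an absolute $C_0$. We are done if $h\le(1-C_0\zeta)b$. By integrality, we are also done if $(C_0+1)\zeta b<1$. Hence assume $h=(1\pm O(\zeta))b$ and $h=\Omega(1/\zeta)$. Now~\eqref{eq:ej} gives $e_j\le s_1+\dots+s_{j-1}+O(\zeta b)$.

For small $\zeta$, inequality~\eqref{eq:respect} settles Case 2. In Case 1, the two respected sets miss $h-s_1$ and at most $h+s_1-s_2+O(\zeta b)$ good elements. Averaging with weights $2/3$ and $1/3$, one of them misses at most
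\[
h-(s_1+s_2)/3+O(\zeta b)\le(1-\xi/3)h+O(\zeta b)
\]
good elements. Again $\Delta(\pi,\sigma)\le2b$.

In Case 3, we have $s_1+s_2+s_3>(1-4\xi)h$ for small $\zeta$. The three respected sets miss at most
\[
h-s_1,\qquad(1+\xi)h-s_2+i,\qquad(1+\xi)h-s_3+(h-i)
\]
good elements. If $\Delta(\pi,\sigma)>2b$, all three numbers exceed $(1-\xi)h$. This forces $s_1<\xi h$ and $s_2-2\xi h<i<h-s_3+2\xi h$. Given the first inequality, this interval has length less than $9\xi h$. So $i$ falls in it with probability at most $9\xi+1/h$. The total failure probability is at most $9\xi+O(\zeta)\le\delta$. This proves Theorem~\ref{thm:two}.

\section{Lower Bounds}
Finally, we prove Theorem~\ref{thm:lower}. Let $G$ consist of $b$ disjoint triangles followed by a transitive chain of $\ell$ elements, with all arcs between parts pointing forward. Form $B$ by choosing one uniform element from each triangle, independently. Order the good elements as $G$ does. To obtain $\pi$, insert each bad element after the $j$th element of the chain, for an independent uniform $j\in[\ell]$, breaking ties in any fixed way. Since $G$ is fixed, the output $\sigma$ is independent of these choices, and we may condition on it.

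Let $D_1$ be the number of triangles whose two good elements are misordered by $\sigma$. Let $D_2$ be the number of bad elements whose positions in $\pi$ and $\sigma$ differ by more than $2b$. We claim that $\Delta(\pi,\sigma)\ge D_1+D_2$. This is clear if $\Delta(\pi,\sigma)>2b$. Otherwise, the two positions of any element of a longest common subsequence differ by at most $2b$. Such a subsequence therefore omits those $D_2$ bad elements, as well as a good element from each of the $D_1$ triangles.

The ordering $\sigma$ reverses an arc of every triangle. So each triangle contributes to $D_1$ with probability at least $1/3$, independently. The position of a bad element in $\pi$ lies between $2b+j+1$ and $3b+j$. Hence it contributes to $D_2$ unless $j$ lies in a certain set of at most $5b$ values. These facts give $\E[D_1+D_2]\ge b/3+b(1-5b/\ell)$ and $\Pr[D_1=D_2=b]\ge3^{-b}(1-5b^2/\ell)$. This proves Theorem~\ref{thm:lower}.

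\section{Conclusion and open problems}
Jaiswal, Kumar and Yadav asked for the best factor $\alpha$ achievable in expectation with $\tilde O(n)$ queries, and the best factor $\beta$ achievable in polynomial time. In particular, they asked whether $\alpha\le3$ and whether $\beta<3$. We have shown that both constants lie in $[4/3,8/5]$. If the guarantee must instead hold with a fixed probability in $(2/3,1)$, both are exactly $2$. The gap for the expected error remains open:
\begin{quote}
\emph{What is the best factor in expectation for an algorithm that knows all of $G$, and can it be approached in near-linear time?}
\end{quote}
The case $b=0$ already requires $\Omega(n\log n)$ queries, so our running time is within a logarithmic factor of optimal.
\begin{quote}
\emph{Can a factor below $2$ be achieved in expectation with $O(n\log n)$ queries, or by an algorithm with small constants?}
\end{quote}

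\begin{thebibliography}{99}
\bibitem{BM} M. Braverman and E. Mossel. Noisy sorting without resampling. In \emph{SODA}, 2008.
\bibitem{CDK} D. Chakraborty, D. Das, and R. Krauthgamer. Clustering permutations: New techniques with streaming applications. In \emph{ITCS}, 2023.
\bibitem{EKKRV} F. Erg\"un, S. Kannan, R. Kumar, R. Rubinfeld, and M. Viswanathan. Spot-checkers. \emph{J. Comput. Syst. Sci.}, 60(3), 2000.
\bibitem{FRPU} U. Feige, P. Raghavan, D. Peleg, and E. Upfal. Computing with noisy information. \emph{SIAM J. Comput.}, 23(5), 1994.
\bibitem{Gar} D. Garber. Efficient online linear optimization with approximation algorithms. arXiv:1709.03093, 2017.
\bibitem{GLLP} B. Geissmann, S. Leucci, C.-H. Liu, and P. Penna. Sorting with recurrent comparison errors. In \emph{ISAAC}, 2017. arXiv:1709.07249.
\bibitem{JKY} R. Jaiswal, A. Kumar, and J. Yadav. Robust-sorting and applications to Ulam-median. In \emph{ICALP}, LIPIcs 334, article 100, 2025. arXiv:2502.07653.
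\bibitem{KW} D. J. Kleitman and K. J. Winston. On the number of graphs without 4-cycles. \emph{Discrete Math.}, 41(2), 1982.
\bibitem{LW} H. Li and Z. Wu. A deterministic $(2+\eps)$-approximation for weighted feedback vertex set in tournaments. arXiv:2609.15220, 2026.
\bibitem{LMM} D. Lokshtanov, P. Misra, J. Mukherjee, F. Panolan, G. Philip, and S. Saurabh. 2-approximating feedback vertex set in tournaments. \emph{ACM Trans. Algorithms}, 17(2), 2021.
\bibitem{MS} S. Modak and S. Saurabh. A deterministic 2-approximation for feedback vertex set in tournaments. arXiv:2612.13172, 2026.
\bibitem{Spe} E. Speckenmeyer. On feedback problems in digraphs. In \emph{WG 1989}, LNCS 411, 1990.
\bibitem{Zin} M. Zinkevich. Online convex programming and generalized infinitesimal gradient ascent. In \emph{ICML}, 2003.
\end{thebibliography}
\end{document}
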